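\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\At}{\widetilde{\mathcal{A}}}
\newcommand{\Ab}{\overline{\mathcal{A}}}
\newcommand{\BUC}{\operatorname{BUC}}
\newcommand{\opc}{\operatorname{C}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title{Free Boundary Problems with Onset of a Phase:\\
Well-Posedness by Classical Schauder Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A diffusion driven Free Boundary Problem with a kinetic law for the front is studied in the case
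where the phase is empty at the initial time. Guidotti obtained its local well-posedness in every
dimension from operator-valued Fourier multipliers and a maximal regularity theory for singular
Cauchy problems. The proof given here needs neither. The unknown domain is mapped onto a space-time
wedge instead of a strip, so that no singular coefficients arise. A barrier and a polynomial
correction show that the ordinary Schauder estimate holds up to the edge of the wedge. A single
contraction argument then leads to the full theorem, with Lipschitz in place of weighted H\"older
continuity in time.
\end{abstract}

\section{Introduction}
When a solvent enters a glassy polymer, the swollen phase is absent at first and grows out of the
exposed surface. This paper deals with the resulting one phase Free Boundary Problem. The one
dimensional case is classical \cite{FMP,CE}, and weighted H\"older estimates for a related linear
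problem in the angle $0<x<kt$ were obtained in \cite{SF}. In several dimensions the Stefan problem
with a kinetic condition was treated in \cite{FH} for a phase which is present from the start. The
empty initial phase was taken up by Guidotti, in the planar quasi-stationary case in \cite{G02} and
for the evolution problem in \cite{G}. The proof in \cite{G}, which seems to be the only one on
record, fixes the domain as a strip and thereby creates coefficients of size $t^{-2}$. These are
handled by estimates for operator-valued symbols, a localization procedure, and the theory of singular
evolution operators of \cite{G07}. Two nested fixed-point arguments follow.

The unknowns are the height $s(t,x)$ of the front over $x\in\R^n$ and the concentration $U(t,x,Z)$.
With $\nabla$ and $\Delta$ acting on $x$ only and $\jb{\xi}=\sqrt{1+|\xi|^2}$, they satisfy
\begin{equation}\label{fbp}
\begin{aligned}
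 \varepsilon U_t-\Delta U-U_{ZZ}&=0 &&\text{for }0<Z<s,\\
 U&=g(x) &&\text{for }Z=0,\\
 -\partial_\nu U=(1+\varepsilon U)V,\quad V&=U &&\text{for }Z=s,
\end{aligned}
\end{equation}
and $s(0,\cdot)=0$. Here $\nu$ is the outer normal and $V=s_t/\jb{\nabla s}$ is the normal speed. As
in \cite{G}, there is no curvature term, and $\varepsilon=1$ is assumed. This is achieved by
multiplying $U$ and $g$ by $\varepsilon>0$ and dividing $t$ by it. In terms of
$u(t,x,y)=U(t,x,ys)$ on the strip $S=\R^n\times[0,1]$ the system becomes
\begin{equation}\label{strip}
\begin{aligned}
 u_t-\Delta u-\frac{1+y^2|\nabla s|^2}{s^2}u_{yy}
 &=y\Bigl(\frac{s_t-\Delta s}{s}+\frac{2|\nabla s|^2}{s^2}\Bigr)u_y
   -\frac{2y}{s}\nabla s\cdot\nabla u_y &&\text{in }S,\\
 u&=g &&\text{for }y=0,\\
 -\frac{\jb{\nabla s}^2}{s}u_y&=(1+u)s_t-\nabla s\cdot\nabla u &&\text{for }y=1,\\
 s_t&=\jb{\nabla s}\,u,\qquad s(0,\cdot)=0 &&\text{for }y=1.
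\end{aligned}
\end{equation}

The purpose of this paper is a simpler proof of the main theorem of \cite{G} on \eqref{strip},
which is contained in Theorem \ref{main} below. No result of \cite{G02,G,G07} is used. The starting
point is that the variable $z=ty$ removes every singular coefficient and leaves a uniformly parabolic
equation in the wedge $0<z<t$. Near the edge the two boundary conditions act like Cauchy data, so
that the data can be matched to full order by a polynomial. A barrier shows that the remainder is
small enough for the classical local estimate to be applied at the scale of the thickness. The
outcome is a Schauder estimate without weights, initial data or compatibility conditions.

Several of the ideas are borrowed. Alternating between the diffusion equation and a Hamilton-Jacobi
equation, solved by characteristics, is the scheme of \cite{G}; compare also \cite{FH}. Subtracting
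polynomials which fit the equation is a standard method in Schauder theory \cite{Caf,DS}. Estimates
which are uniform in the thickness of a domain were derived from the maximum principle in \cite{Miu}.
The closest relative of the wedge estimate is the uniform Schauder estimate of \cite{HH} for an
elliptic mixed problem in a collapsing crescent. The use of translations as parameters in
Lemma \ref{ell} is in the spirit of \cite{Ang}.

Section 2 fixes the notation and records the classical results which are taken for granted. The
linear estimates are proved in Section 3, the front is studied in Section 4, and the main theorem is
stated and proved in Section 5.

\section{Preliminaries and Setting}
Throughout, $\alpha\in(0,1)$, $0<T\le 1/2$, and $g\in\BUC^{4+\alpha}(\R^n)$ satisfies $g\ge g_0>0$.
Constants $C$ never depend on $T$. The norm of the H\"older space $\BUC^\ell$ in the space variables
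is $\|\cdot\|_\ell$. The spaces of \cite{G} are, for $\beta\in(0,1)$,
\[
 E_0=\BUC^{1+\alpha}\bigl(\R^n,\opc[0,1]\bigr),\qquad
 \E_0=\opc^\beta_\beta\bigl((0,T],E_0\bigr),
\]
where $\opc^\beta_\beta$ consists of the bounded functions $f$ for which $t^\beta f$ is
$\beta$-H\"older continuous. Note that $\BUC^{1+\alpha}(S)\hookrightarrow E_0$ and that Lipschitz
functions $[0,T]\to E_0$ belong to $\E_0$.

The work will be done on
\[
 D=[0,T]\times\R^n\qquad\text{and}\qquad W=\{(t,x,z)\,|\,x\in\R^n,\ 0\le z\le t\le T\}.
\]
Give $t$ the weight $2$ and each space variable the weight $1$, and let $|\mu|$ be the weight of a
derivative $\partial^\mu$. For non-integer $\ell>0$ the usual parabolic H\"older space $\cH^\ell$ on
$D$, $W$ or $[0,T]\times S$ has the norm
\[
 |f|_\ell=\sum_{|\mu|<\ell}\sup|\partial^\mu f|
 +\sum_{0<\ell-|\mu|<1}[\partial^\mu f]^{\rm space}_{\ell-|\mu|}
 +\sum_{0<\ell-|\mu|<2}[\partial^\mu f]^{\rm time}_{(\ell-|\mu|)/2},
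\]
where the brackets are H\"older seminorms. The time slices of $W$ are convex and increase with $t$.
The mean value theorem therefore gives the usual rules with constants independent of $T$. Namely, the
spaces $\cH^\ell$ are nested algebras, composition with a smooth function is Lipschitz on bounded
sets, and the maps
\[
 \gamma f(t,x)=f(t,x,t),\qquad \widehat f(t,x,y)=f(t,x,ty)
\]
are bounded from $\cH^\ell(W)$ to $\cH^\ell(D)$ and to $\cH^\ell([0,T]\times S)$, respectively.

For $p=(r,x_0)\in D$ with $r>0$ put
\[
 d\bigl(p,(t,x)\bigr)=\max\{|x-x_0|,|r-t|^{1/2}\},\qquad \rho=r+d\bigl(p,(t,x)\bigr).
\]
A function in $\cH^\ell$ is called \emph{flat} at a point if all its derivatives of weight less than
$\ell$ vanish there. If $f\in\cH^\ell(W)$ is flat at $(p,0)$, or $f\in\cH^\ell(D)$ is flat at $p$,
then
\begin{equation}\label{taylor}
 |\partial^\mu f|\le C|f|_\ell\,\rho^{\ell-|\mu|}\qquad\text{for }t\le r,\ |\mu|<\ell.
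\end{equation}
This is Taylor's formula. It follows by descending induction on $|\mu|$, moving first in $t$ along
$x=x_0$, $z=0$ and then within a time slice.

Now set
\[
 \sigma=s/t,\qquad \phi=z\sigma,\qquad w(t,x,z)=U(t,x,\phi)=u(t,x,z/t).
\]
By the chain rule, \eqref{fbp} and \eqref{strip} are equivalent to the three conditions
\begin{gather}
 s_t=\jb{\nabla s}V,\quad s(0,\cdot)=0,\label{hj}\\
 Lw=0\text{ in }W,\quad w|_{z=0}=g,\quad Bw=h\text{ in }D,\label{lin}\\
 V=\gamma w,\label{fix}
\end{gather}
where
\begin{equation}\label{ops}
\begin{gathered}
 Lw=w_t-\Delta w+\frac{2\nabla\phi\cdot\nabla w_z}{\phi_z}
 -\frac{\jb{\nabla\phi}^2}{\phi_z^2}w_{zz}
 -\Bigl(\frac{\phi_t-\Delta\phi}{\phi_z}+\frac{2\nabla\phi\cdot\nabla\phi_z}{\phi_z^2}\Bigr)w_z,\\
 Bw=\gamma\Bigl(w_z-\frac{\phi_z\nabla\phi\cdot\nabla w}{\jb{\nabla\phi}^2}\Bigr),\qquad
 h=-V(1+V)\,\gamma\Bigl(\frac{\phi_z}{\jb{\nabla\phi}}\Bigr).
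\end{gathered}
\end{equation}
Since $\phi_z=\sigma$ will be close to $g$, nothing is singular. With $x_{n+1}=z$, these operators
are of the form
\[
 Lw=w_t-\sum_{i,j\le n+1}a_{ij}\partial_i\partial_jw-\sum_{i\le n+1}b_i\partial_iw,\qquad
 Bw=\gamma w_z+c\cdot\gamma\nabla w.
\]
The linear theory is developed for all such operators which satisfy, for a non-integer $\ell>2$,
\begin{equation}\label{M}
 |a|_{\ell-2}+|b|_{\ell-2}+|c|_{\ell-1}\le M,\qquad (a_{ij})\ge M^{-1}\operatorname{Id}.
\end{equation}
A function on $W$ is called \emph{classical} if it is bounded and continuous and its derivatives of
weight at most $2$ are continuous for $t>0$.

The only regularity theory to be quoted concerns non-degenerate problems in a fixed strip.

\begin{thm}[Classical Schauder theory]\label{classical}
Let $L$ and $B$ satisfy \eqref{M} on $[t_0,t_1]\times S$, with $y$ in place of $z$ and with $B$
acting on $y=1$.
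\begin{enumerate}
\item[(a)] If $f\in\cH^{\ell-2}$ and $h\in\cH^{\ell-1}$ vanish near $t=t_0$, then $Lw=f$,
$w|_{y=0}=0$, $Bw=h$ has a solution $w\in\cH^\ell$ which vanishes near $t=t_0$.
\item[(b)] Let $Q=[-1,0]\times\{|x|\le1\}\times[0,1]$ and
$Q'=[-\frac14,0]\times\{|x|\le\frac12\}\times[0,1]$, and assume \eqref{M} on $Q$ only. If
$w\in\cH^\ell(Q)$ vanishes for $y=0$, then
\[
 |w|_{\ell,Q'}\le C(n,\ell,M)\bigl(|Lw|_{\ell-2,Q}+|Bw|_{\ell-1,Q}+\sup\nolimits_Q|w|\bigr).
\]
\item[(c)] Let $\kappa\in(0,1)$, and let $a,b$ be independent of $t$ with
$\|a\|_\kappa+\|b\|_\kappa\le M$. Then $\sum a_{ij}\partial_i\partial_j+\sum b_i\partial_i$ maps
$\{w\in\BUC^{2+\kappa}(S)\,|\,w|_{y=0}=w_y|_{y=1}=0\}$ isomorphically onto $\BUC^\kappa(S)$, and the
norm of the inverse is at most $C(n,\kappa,M)$.
\end{enumerate}
\end{thm}

For (a) and (b) see \cite[Ch.~IV, Theorems 5.2, 5.3 and 10.1]{LSU}, and for (c) see
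\cite[Ch.~6]{GT}. The existence theorems are stated there for one type of boundary condition at a
time. The mixed form follows from the local estimates, the maximum principle and the method of
continuity, starting from $(a_{ij})=\operatorname{Id}$, $b=c=0$. In that case $f$ is removed by
solving a Dirichlet problem, and $h$ by solving a Neumann problem in $|y|<1$ with odd data.

\section{Parabolic and Elliptic Estimates}
\subsection{The Parabolic Problem in the Wedge}
In this subsection $L$ and $B$ are any operators satisfying \eqref{M}. All constants, including the
bound for $T$, depend only on $n$, $\ell$ and $M$.

\begin{thm}\label{wedge}
Let $T$ be small. For $f\in\cH^{\ell-2}(W)$, $w_0\in\BUC^\ell(\R^n)$ and $h\in\cH^{\ell-1}(D)$ the
problem
\[
 Lw=f,\qquad w|_{z=0}=w_0,\qquad Bw=h
\]
has exactly one classical solution. It belongs to $\cH^\ell(W)$, and
\[
 |w|_\ell\le C\bigl(|f|_{\ell-2}+\|w_0\|_\ell+|h|_{\ell-1}\bigr).
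\]
\end{thm}

The proof rests on two lemmas. In both, $p=(r,x_0)\in D$ with $r>0$.

\begin{lem}\label{barrier}
Let $T$ be small and let $w$ be classical with $w|_{z=0}=0$. If $r^2|Lw|\le\rho^\ell$ and
$r|Bw|\le\rho^\ell$ for $0<t\le r$, then $|w|\le C\rho^\ell$ for $t\le r$.
\end{lem}

\begin{proof}
For $\Lambda\ge1$ and $t\le r$ let
\[
 E=\bigl(\Lambda^2r^2+|x-x_0|^2+r-t\bigr)^{\ell/2},\qquad
 \Psi=\Bigl(1+3\frac zr-\frac{z^2}{r^2}\Bigr)E.
\]
Then $r|\nabla E|+r^2|\nabla^2E|+r^2|E_t|\le CE/\Lambda$. For $0\le z\le r$, the first factor of
$\Psi$ and $r$ times its derivative both lie in $[1,3]$. Hence
\[
 r^2L\Psi\ge(2/M-C/\Lambda-Cr)E,\qquad rB\Psi\ge(1-C/\Lambda)E.
\]
Fix $\Lambda$ large and $T$ small, so that both brackets are bounded below by a positive constant.
Since $E$ is comparable to $\rho^\ell$, there is a $C$ such that the functions $F=C\Psi\pm w$ satisfy
$LF>0$ and $BF>0$. They tend to infinity with $|x|$, so they attain their minima over
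$W\cap\{t\le r\}$. At a minimum with $0<z<t$ one would have $LF\le0$, and at a minimum with $z=t>0$
one would have $BF\le0$. The minimum thus lies on $z=0$, where $F>0$.
\end{proof}

Since $\rho\ge r$, with equality at $p$, the lemma gives in particular
\begin{equation}\label{sup}
 |w(t,x,z)|\le C\bigl(t^2\sup|Lw|+t\sup|Bw|\bigr)\qquad\text{if }w|_{z=0}=0.
\end{equation}
Next define the boxes
\[
 Q(p)=\{(t,x,z)\in W\,|\,t\le r,\ d(p,(t,x))\le r\},
\]
and $Q'(p)$ in the same way with $d\le r/2$. Say that $(f,h)$ has \emph{size $N$ at $p$ on the scale
$\lambda$} if $|f|_{\ell-2}+|h|_{\ell-1}\le N$ and
\[
 |\partial^\mu f(p,0)|\le N\lambda^{\ell-2-|\mu|}\quad(|\mu|<\ell-2),\qquad
 |\partial^\mu h(p)|\le N\lambda^{\ell-1-|\mu|}\quad(|\mu|<\ell-1).
\]

\begin{lem}\label{poly}
There is a $\delta\in(0,1)$ with the following property. Let $r/\delta\le\lambda\le\delta$, and let
$(f,h)$ have size $N$ at $p$ on the scale $\lambda$. Then there is a $P\in\cH^\ell(W)$ with
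$P|_{z=0}=0$ such that $f-LP$ is flat at $(p,0)$, $h-BP$ is flat at $p$, and
\[
 |P|_\ell\le CN,\qquad |\partial^\mu P|\le CN\lambda^{\ell-|\mu|}\ \text{ on }Q(p)\quad(|\mu|<\ell).
\]
\end{lem}

\begin{proof}
Let $k=[\ell]$ and substitute $t=r+\lambda^2t'$, $x=x_0+\lambda x'$, $z=\lambda z'$. The operators
$\lambda^2L$ and $\lambda B$ keep their form, with $b$ multiplied by $\lambda$, and the upper face
becomes $z'=r/\lambda+\lambda t'$. The Taylor coefficients of $\lambda^2f$ and $\lambda h$ at the
origin are bounded by $N\lambda^\ell$.

Consider the polynomials $P=\sum_{j=1}^k(z')^jP_j(t',x')$ of weight at most $k$. Let $JP$ be the pair
formed by the Taylor polynomials at the origin of $\lambda^2LP$, up to weight $k-2$, and of
$\lambda BP$, up to weight $k-1$. Both $\lambda$ and $r/\lambda$ are at most $\delta$, and
$\nabla P=0$ for $z'=0$. Therefore $J$ differs in norm by at most $C\delta$ from
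\[
 J_0P=\Bigl(P_{t'}-\sum a_{ij}(p,0)\,\partial_i'\partial_j'P,\ P_1\Bigr).
\]
The map $J_0$ is bijective and $\|J_0^{-1}\|\le C$. Indeed, the second component prescribes $P_1$.
The coefficient of $(z')^j$ in the first component is $-(j+2)(j+1)a_{n+1,n+1}(p,0)P_{j+2}$ plus terms
in $P_j$ and $P_{j+1}$, where $P_0=0$, and this determines $P_2,\dots,P_k$ in turn.

For small $\delta$ the map $J$ is thus boundedly invertible as well. Hence the flatness conditions
are met by a polynomial whose coefficients are at most $CN\lambda^\ell$. In the original variables
this gives the bound on $Q(p)$, because $r\le\lambda$. It also bounds all coefficients by $CN$,
because $k<\ell$. It remains to multiply by a fixed smooth cut-off in $x-x_0$ which equals $1$ on the
unit ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wedge}]
After subtracting $w_0$ it can be assumed that $w_0=0$ and $|f|_{\ell-2}+|h|_{\ell-1}\le1$. Let
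$T\le\delta^2$. Uniqueness follows from \eqref{sup}.

The substitution $t=r+r^2t'$, $x=x_0+rx'$, $z=ty$ maps $Q(p)$ and $Q'(p)$ onto the boxes $Q$ and
$Q'$ of Theorem \ref{classical}(b). It is a parabolic dilation by $r$ followed by a division of the
last variable by $1+rt'\in[\frac12,1]$. So $r^2L$ and $tB$ turn into operators which satisfy
\eqref{M} with a constant independent of $p$. For $w\in\cH^\ell(Q(p))$ with $w|_{z=0}=0$ it follows
that
\begin{equation}\label{scaled}
 |w|^*_{\ell,Q'(p)}\le C\bigl(r^2|Lw|^*_{\ell-2,Q(p)}+r|Bw|^*_{\ell-1,Q(p)}
 +\sup\nolimits_{Q(p)}|w|\bigr).
\end{equation}
Here $|\cdot|^*_m$ is the norm $|\cdot|_m$ with $\sup|\partial^\mu\cdot|$ multiplied by $r^{|\mu|}$
and the seminorms multiplied by $r^m$.

\emph{Existence.} Multiply $f$ and $h$ by $\chi(jt)$, where $\chi$ is smooth with values in $[0,1]$,
$\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. In the variable $y=z/t$, Theorem
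\ref{classical}(a) gives a solution $w_j$ for $t\ge1/(2j)$, which is extended by zero. By \eqref{sup},
$|w_j|\le Ct$. By \eqref{scaled}, the $w_j$ are bounded in $\cH^\ell(W\cap\{t\ge\eta\})$ for every
$\eta>0$. A subsequence converges to a classical solution $w$ which lies in each of these spaces.

\emph{Estimate on a box.} Suppose that $(f,h)$ has size $N$ at $p$ on a scale
$\lambda\in[r/\delta,\delta]$, and take $P$ from Lemma \ref{poly}. The data of $w-P$ are flat. By
\eqref{taylor} and Lemma \ref{barrier}, $|w-P|\le CNr^\ell$ on $Q(p)$. By \eqref{taylor} again, the
other two terms on the right of \eqref{scaled} for $w-P$ are also at most $CNr^\ell$. Thus
$|w-P|^*_{\ell,Q'(p)}\le CNr^\ell$. Adding $P$ yields
\begin{equation}\label{box}
 |w|_{\ell,Q'(p)}\le CN,\qquad
 |\partial^\mu w|\le CN\lambda^{\ell-|\mu|}\ \text{ on }Q'(p)\quad(|\mu|<\ell).
\end{equation}
The choice $\lambda=\delta$, $N=\delta^{-\ell}$ is possible at every $p$. So all derivatives of $w$
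of weight less than $\ell$ are bounded by $C$.

\emph{H\"older seminorms.} Take two points $(p,z)$ and $(p',z')$ of $W$ with times $r\ge r'>0$, and
let $d=d(p,p')$. If $d\le r/2$, both lie in $Q'(p)$ and \eqref{box} applies. If $d\ge\delta^2/2$, the
bounds for the derivatives suffice. In the remaining case $\lambda=2d/\delta$ lies in
$[r/\delta,\delta]$. Let $P$ be the function of Lemma \ref{poly} for the point $p$ and the scale
$\delta$. By \eqref{taylor}, the data of $w-P$ have size $C$ on the scale $\lambda$ both at $p$ and
at $p'$. Applying \eqref{box} to $w-P$ gives $|\partial^\mu(w-P)|\le Cd^{\ell-|\mu|}$ at both points.
Together with $|P|_\ell\le C$, this bounds every difference quotient in $|w|_\ell$. In particular
the derivatives of $w$ extend continuously to $t=0$.
\end{proof}

\subsection{The Elliptic Problem}
This subsection is needed only for the splitting of $u$ in Theorem \ref{main}(iii), which is
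formulated in \cite{G} by means of
\[
 \At(t)=\Delta+\frac1{t^2g^2}\partial_y^2+\frac yt\partial_y\qquad\text{on }S.
\]
Let $A(t)$ be this operator with the conditions $\omega|_{y=0}=\omega_y|_{y=1}=0$. For each $t>0$ it
is invertible by Theorem \ref{classical}(c). Accordingly, $R_D(t)g+R_N(t)h$ denotes the solution of
\[
 \At(t)\omega=0,\qquad \omega|_{y=0}=g,\qquad t^{-1}\omega_y|_{y=1}=h.
\]
Let $\F$ be the space of all $f\in\cH^{2+\alpha}([0,T]\times S)$ with $f_t\in\cH^{1+\alpha}$. Its
elements are Lipschitz in $t$ with values in $\BUC^{1+\alpha}(S)$, so that $\F\subset\E_0$.

\begin{lem}\label{ell}
If $f\in\F$, then $G(t)=t^{-2}A(t)^{-1}f(t)$ belongs to $\E_0$ for every $\beta\in(0,1)$.
\end{lem}

\begin{proof}
Choose $0<\kappa<\min\{1-\alpha,1-\beta\}$. By interpolation, $f$ is $\beta$-H\"older in $t$ with
values in $\BUC^{1+\alpha+\kappa}(S)$. Fix $r\in(0,T]$, and regard
$(\tau,x)\in[\frac12,1]\times\R^n$ as a parameter in
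\[
 \mathcal M(\tau,x)=\tau^2\Delta_\xi+g(x+r\xi)^{-2}\partial_y^2+\tau ry\partial_y,\qquad
 F(\tau,x)(\xi,y)=f(\tau r,x+r\xi,y).
\]
Then $G(\tau r)(x,\cdot)$ is the value of $\mathcal M(\tau,x)^{-1}F(\tau,x)$ at $\xi=0$. All of the
following bounds are uniform in $r$.

By Theorem \ref{classical}(c), $\mathcal M^{-1}$ is bounded from $\BUC^\kappa(S)$ to
$\BUC^{2+\kappa}(S)$. The derivatives of $\mathcal M$ in $(\tau,x)$ up to order three are bounded in
operator norm, and hence so are those of $\mathcal M^{-1}$. A mixed second difference with steps
$e,e'$ of a function in $\BUC^{\alpha+\kappa}$ is $O(|e|^\alpha|e'|^\kappa)$. Therefore $F$ is
$\beta$-H\"older in $\tau$ with values in $\BUC^{1+\alpha}(\R^n,\BUC^\kappa(S))$. Taking the product
gives
\[
 \|G(t)\|_{E_0}\le C,\qquad \|G(t)-G(t')\|_{E_0}\le Cr^{-\beta}|t-t'|^\beta
 \qquad(r/2\le t,t'\le r).
\]
With $r=t>t'$ it follows that $\|t^\beta G(t)-t'^\beta G(t')\|_{E_0}\le C|t-t'|^\beta$ for
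$t'\ge t/2$. For $t'<t/2$ the same inequality follows from the boundedness of $G$.
\end{proof}

\section{The Hamilton-Jacobi Equation}
For functions on $D$ and $\ell=2m+\alpha$ with $m\in\{1,2\}$ let
\[
 \nn{V}_\ell=\sum_{j=0}^m\ \sup_{0<t\le T}\|\partial_t^jV(t)\|_{\ell-2j}\le C|V|_\ell.
\]
Call $(s,V)$ a \emph{$K$-pair} if $s\in\opc^1(D)$ and $V\in\opc(D)$ satisfy \eqref{hj} and $V(0)=g$,
if $V_t$ is continuous for $t>0$, and if
\begin{equation}\label{pair}
 \|s(t)\|_{3+\alpha}+\|V(t)\|_{2+\alpha}+\|V_t(t)\|_\alpha\le K\qquad(0<t\le T).
\end{equation}

\begin{thm}\label{front}
\begin{enumerate}
\item[(a)] If $|V|_{4+\alpha}\le R$ and $T\le T(R)$, then \eqref{hj} has a solution with
\[
 t^{-1}\|s(t)\|_{4+\alpha}+\|s_{tt}(t)\|_{2+\alpha}+\|s_{ttt}(t)\|_\alpha\le C(R).
\]
\item[(b)] Every $K$-pair satisfies $t^{-1}\|s(t)\|_{2+\alpha}+\|s_{tt}(t)\|_\alpha\le C(K)$. For two
$K$-pairs the difference $\zeta=s_1-s_2$ satisfies
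\[
 t^{-1}\|\zeta(t)\|_{2+\alpha}+\|\zeta_{tt}(t)\|_\alpha\le C(K)\nn{V_1-V_2}_{2+\alpha}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
(a) The characteristic system is
\[
 \dot X=-V(t,X)\frac{P}{\jb P},\qquad \dot P=\jb P\,\nabla V(t,X),\qquad \dot Y=\frac{V(t,X)}{\jb P},
\]
with $(X,P,Y)=(x,0,0)$ at $t=0$. For small $T$ one has $|P|\le1$, and there the right-hand sides are
bounded in $\BUC^{3+\alpha}$. Gronwall's inequality for the variational equations gives
$\|X(t)-\operatorname{id}\|_{3+\alpha}+\|P(t)\|_{3+\alpha}+\sup|Y(t)|\le Ct$. So $X(t)$ is a
diffeomorphism of $\R^n$ for small $T$. Since $V\in\opc^2(D)$, the method of characteristics
\cite[Ch.~VI]{Har} shows that $s=Y\circ X^{-1}$ solves \eqref{hj} with $\nabla s=P\circ X^{-1}$.
Hence $\|s(t)\|_{4+\alpha}\le Ct$, and $\|s_t\|_{3+\alpha}\le C$ by \eqref{hj}. The remaining bounds
are read off from
\begin{equation}\label{stt}
 s_{tt}=\jb{\nabla s}V_t+V\,\frac{\nabla s\cdot\nabla s_t}{\jb{\nabla s}}
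\end{equation}
and from the time derivative of this identity.

(b) By \eqref{hj}, $\|s_t\|_{2+\alpha}\le C$. Integration in $t$ and \eqref{stt} give the first
claim. The difference solves
\[
 \zeta_t=e\cdot\nabla\zeta+\jb{\nabla s_1}(V_1-V_2),\qquad \zeta(0)=0,\qquad
 e=V_2\frac{\nabla s_1+\nabla s_2}{\jb{\nabla s_1}+\jb{\nabla s_2}}.
\]
The field $e$ is bounded in $\BUC^{2+\alpha}$, so composition with its flow is bounded on
$\BUC^{2+\alpha}$. Integrating along the flow gives
$\|\zeta(t)\|_{2+\alpha}\le Ct\nn{V_1-V_2}_{2+\alpha}$. The equation then bounds
$\|\zeta_t\|_{1+\alpha}$ by $C\nn{V_1-V_2}_{2+\alpha}$, and \eqref{stt} does the same for
$\|\zeta_{tt}\|_\alpha$.
\end{proof}

The front enters \eqref{ops} only through $\phi=zs/t$. The factor $z$ supplies the smallness which
the fixed-point argument requires. Let $\theta=(1-\alpha)/2$.

\begin{lem}\label{small}
Let $\ell=2m+\alpha$ with $m\in\{1,2\}$, and let $\psi$ and $\zeta$ be functions on $D$.
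\begin{enumerate}
\item[(a)] If $\partial_t^j\psi(0)=0$ for $j<m$, then $|\psi|_{\ell-1}\le CT^\theta\nn{\psi}_\ell$.
\item[(b)] Suppose that $\partial_t^j\zeta(0)=0$ for $j\le m$, that $\|\zeta(t)\|_\ell\le Nt$, and
that $\|\partial_t^{j+1}\zeta(t)\|_{\ell-2j}\le N$ for $1\le j\le m$. Then
$|z\zeta/t|_\ell\le CT^\theta N$ on $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Interpolation on $\R^n$ gives, for $j<m$ and $0\le\kappa\le2$,
\begin{equation}\label{interp}
 \|\partial_t^j\psi(t)-\partial_t^j\psi(t')\|_{\ell-2j-\kappa}\le C\nn{\psi}_\ell\,|t-t'|^{\kappa/2}.
\end{equation}
(a) The choice $\kappa=1$, $t'=0$ bounds the suprema and the spatial seminorms in $|\psi|_{\ell-1}$
with a factor $T^{1/2}$. The choices $\kappa=1+\alpha$ and $\kappa=2$ bound the two kinds of time
seminorms with the factors $T^{1/2}$ and $T^\theta$.

(b) The function $\psi=\zeta/t=\int_0^1\zeta_t(\tau t)\,d\tau$ satisfies the hypothesis of (a) and
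$\nn{\psi}_\ell\le CN$. Moreover,
\[
 |t\,\partial_t^{m+1}\psi|=|\partial_t^{m+1}\zeta-(m+1)\partial_t^m\psi|\le CN.
\]
The derivatives of $z\psi$ which involve $\partial_z$ contribute $|\psi|_{\ell-1}$ to $|z\psi|_\ell$,
and (a) applies. The others are of the form $z\partial^\mu\psi$. Since $z\le T$, their suprema and
spatial seminorms are at most $CT^{1-\alpha}N$. Their time seminorms are at most $CTN$ by
\eqref{interp}, except for that of $z\partial_t^m\psi$. This last function has the Lipschitz constant
$CN$ in $t$, because $z\le t$, so its seminorm is at most $CT^{1-\alpha/2}N$.
\end{proof}

\section{Existence Result}
From now on $L$, $B$ and $h$ are given by \eqref{ops}, and constants may depend on $n$, $\alpha$ and
$g$. The coefficients $a,b$ are smooth functions of derivatives of $\phi$ of weight at most $2$,
while $c,h$ are smooth functions of $V$, $\gamma\phi_z$ and $\gamma\nabla\phi$. Therefore the map
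\begin{equation}\label{coeff}
 \cH^\ell\times\cH^{\ell-1}\ni(\phi,V)\mapsto(a,b,c,h)\in
 \cH^{\ell-2}\times\cH^{\ell-2}\times\cH^{\ell-1}\times\cH^{\ell-1}
\end{equation}
is bounded and Lipschitz on bounded sets on which $\phi_z\ge g_0/2$. On such sets $L$ is uniformly
parabolic, its principal symbol being
$|\xi-\xi_{n+1}\nabla\phi/\phi_z|^2+\xi_{n+1}^2/\phi_z^2$.

\begin{prop}\label{stab}
Let $T\le T(K)$. For every $K$-pair, $\phi_z\ge g_0/2$ and problem \eqref{lin} has exactly one
classical solution $w$. For two $K$-pairs,
\[
 \nn{\gamma w_1-\gamma w_2}_{2+\alpha}\le\tfrac12\nn{V_1-V_2}_{2+\alpha}.
\]
\end{prop}

\begin{proof}
Theorem \ref{front}(b) and Lemma \ref{small}, applied to $s-tg$ and $V-g$, give
\[
 |\phi-zg|_{2+\alpha}+|V-g|_{1+\alpha}\le C(K)T^\theta.
\]
For small $T$ it follows that $\phi_z\ge g_0/2$. By \eqref{coeff}, Theorem \ref{wedge} applies with
$\ell=2+\alpha$ and gives a unique $w$, with $|w|_{2+\alpha}\le C$. Applied to $s_1-s_2$ and
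$V_1-V_2$, the same two results give
\[
 |\phi_1-\phi_2|_{2+\alpha}+|V_1-V_2|_{1+\alpha}\le C(K)T^\theta\nn{V_1-V_2}_{2+\alpha}.
\]
The difference $w_1-w_2$ vanishes for $z=0$ and solves
\[
 L_1(w_1-w_2)=(L_2-L_1)w_2,\qquad B_1(w_1-w_2)=h_1-h_2+(B_2-B_1)w_2.
\]
By \eqref{coeff} and Theorem \ref{wedge},
$|w_1-w_2|_{2+\alpha}\le C(K)T^\theta\nn{V_1-V_2}_{2+\alpha}$. Take the trace and reduce $T$.
\end{proof}

Following \cite{G}, write the first and third equations of \eqref{strip} as
\[
 u_t-\At(t)u=\Ab(s)u,\qquad
 \frac1tu_y\Big|_{y=1}=H(s,u):=\frac st\Bigl(\frac{\nabla s\cdot\nabla u}{\jb{\nabla s}^2}
 -\frac{u(1+u)}{\jb{\nabla s}}\Bigr)\Big|_{y=1},
\]
where the first identity defines the operator $\Ab(s)$. Let $\gamma_1$ be the trace on $y=1$.

\begin{thm}\label{main}
Let $g\in\BUC^{4+\alpha}(\R^n)$ with $g\ge g_0>0$. There is a $T>0$ such that the following holds for
every $\beta\in(0,1)$.
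\begin{enumerate}
\item[(i)] Problem \eqref{strip} has a solution on $[0,T]$ with
\begin{equation}\label{class}
\begin{gathered}
 u,\ u_t,\ \partial_x^\mu t^{-k}\partial_y^ku\in\E_0\quad(|\mu|+k\le2),\qquad
 \gamma_1u\in\opc^\beta\bigl([0,T],\BUC^{3+\alpha}\bigr),\\
 s\in\opc^{1+\beta}\bigl([0,T],\BUC^{2+\alpha}\bigr)\cap\opc^\beta\bigl([0,T],\BUC^{3+\alpha}\bigr).
\end{gathered}
\end{equation}
In fact \eqref{class} holds with Lipschitz continuity on $[0,T]$ in place of $\opc^\beta_\beta$ and
$\opc^\beta$.
\item[(ii)] Any solution of class \eqref{class} on an interval $[0,T']$ coincides with this one on
the common interval.
\item[(iii)] The solution splits as $u=R_D(t)g+R_N(t)H(s,u)+v$, where
\begin{equation}\label{veq}
 v_t-A(t)v=\Ab(s)u-\frac d{dt}\bigl[R_D(t)g+R_N(t)H(s,u)\bigr].
\end{equation}
The three terms are of order $1$, $t$ and $t^2$, in the sense that $R_Dg$, $t^{-1}R_NH(s,u)$ and
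$t^{-2}v$ belong to $\E_0$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Existence.} Let $g_1=-g^2(1+g)$ and
\[
 \mathcal K=\{V\in\cH^{4+\alpha}(D)\,|\,|V|_{4+\alpha}\le R,\ V(0)=g,\ V_t(0)=g_1\}.
\]
For large $R$ this set contains $g+tg_1$. By the Arzel\`a--Ascoli theorem it is complete in the
metric $\nn{V_1-V_2}_{2+\alpha}$. Given $V\in\mathcal K$, take $s$ from Theorem \ref{front}(a). Then
$(s,V)$ is a $K$-pair with $K=K(R)$. Let $w$ solve \eqref{lin} and put $\Phi(V)=\gamma w$.

By \eqref{hj} and \eqref{stt}, $s_t(0)=g$ and $s_{tt}(0)=g_1$. So Lemma \ref{small} with $m=2$
applies to $s-tg-t^2g_1/2$ and to $V-g-tg_1$. It gives
\[
 |\phi-z(g+tg_1/2)|_{4+\alpha}+|V-g-tg_1|_{3+\alpha}\le C(R)T^\theta\le1
\]
for $T\le T(R)$. Hence $\phi$ and $V$ are bounded in $\cH^{4+\alpha}$ and $\cH^{3+\alpha}$
independently of $R$. By \eqref{coeff} and Theorem \ref{wedge}, $|\gamma w|_{4+\alpha}\le C_0$ with
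$C_0$ independent of $R$. Fix $R\ge C_0$. On the edge $t=z=0$ one has $w=g$ and $w_t=0$ by the
Dirichlet condition. There also $w_z=h(0)=g_1$, since $c(0)=0$. Thus $\Phi$ maps $\mathcal K$ into
itself.

Reduce $T$ so that Proposition \ref{stab} holds for $(K+1)$-pairs. Then $\Phi$ is a contraction. Its
fixed point satisfies \eqref{hj}--\eqref{fix}, and $u=\widehat w$ and $s$ solve \eqref{strip}.

\emph{Regularity.} The functions $w$, $\phi$, $V$ and $s=\gamma\phi$ lie in $\cH^{4+\alpha}$, and
$\sigma=\phi_z\in\cH^{3+\alpha}$. By \eqref{hj} and \eqref{stt},
\begin{equation}\label{sreg}
 s_t\in\cH^{3+\alpha},\qquad s_{tt}\in\cH^{2+\alpha},\qquad
 \sigma_t=\int_0^1\tau\,s_{tt}(\tau t)\,d\tau\in\cH^{2+\alpha}.
\end{equation}
Written in the wedge variables, the derivatives of $U$ of weight at most $2$ lie in $\cH^{2+\alpha}$.
This applies to
\[
 q=U_t(t,x,\phi)=w_t-z\sigma_tw_z/\sigma.
\]
Since $U_t$ solves the heat equation and vanishes for $Z=0$, one has $Lq=0$ and $q|_{z=0}=0$. The
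flux condition reads $U_Z-\nabla s\cdot\nabla U=-(1+V)s_t$ at $Z=s$. Differentiating it in $t$ gives
\[
 \frac{\jb{\nabla s}^2}{\sigma}Bq=U_{tZ}-\nabla s\cdot\nabla U_t
 =\nabla s_t\cdot\nabla U-s_t\bigl(U_{ZZ}-\nabla s\cdot\nabla U_Z\bigr)-\bigl((1+V)s_t\bigr)_t,
\]
so that $Bq\in\cH^{2+\alpha}$. After a last reduction of $T$, Theorem \ref{wedge} with
$\ell=3+\alpha$ yields $q\in\cH^{3+\alpha}$. Consequently
\[
 u_t=\widehat q+y\,s_t\widehat{w_z}/\sigma\in\cH^{3+\alpha},\qquad
 w_{tz}=q_z+(w_z+zw_{zz})\,\sigma_t/\sigma\in\cH^{2+\alpha}.
\]
The first relation shows that $u_t$ and $\partial_x^\mu u$, $|\mu|\le2$, belong to $\F$, and that
$\gamma_1u$ is Lipschitz in $t$ with values in $\BUC^{3+\alpha}$. For the remaining derivatives note
that
\[
 t^{-1}u_y=\widehat{w_z}\in\cH^{3+\alpha},\qquad t^{-2}u_{yy}=\widehat{w_{zz}}\in\cH^{2+\alpha},
\]
and that, by the second relation,
\[
 \partial_t\widehat{w_z}=\widehat{w_{tz}}+y\widehat{w_{zz}}\in\cH^{2+\alpha},\qquad
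 \partial_t\widehat{w_{zz}}=\widehat{w_{tzz}}+y\widehat{w_{zzz}}\in\cH^{1+\alpha}.
\]
Hence $t^{-1}u_y$, $t^{-1}\nabla u_y$ and $t^{-2}u_{yy}$ belong to $\F$ as well. The claims about $s$
follow from \eqref{sreg}. This proves (i).

\emph{Uniqueness.} Let $(u',s')$ be a solution of class \eqref{class} on $[0,T']$, and put
$w'(t,x,z)=u'(t,x,z/t)$ and $V'=\gamma_1u'$. Since $t^{-1}u'_y$ is bounded, $|w'-g|\le Cz$. So $w'$ is
a classical solution of \eqref{lin} for the pair $(s',V')$, and $V'(0)=g$. By \eqref{class}, the
left-hand side of \eqref{pair} for $(s',V')$ is bounded and continuous on $(0,T']$. Both solutions
are thus $K'$-pairs for some $K'$. On a short interval Proposition \ref{stab} gives $V'=V$. Then
$s'=s$ by Theorem \ref{front}(b), and $w'=w$.

Let $[0,t_1]$ be the maximal interval of coincidence and suppose that $t_1<\min\{T,T'\}$. By
continuity, $(s',V')$ is a $(K+1)$-pair on a slightly longer interval. By the choice of $T$,
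Proposition \ref{stab} applies there and extends the coincidence. This contradiction proves (ii).

\emph{Splitting.} The function $\At u=\Delta u+g^{-2}t^{-2}u_{yy}+yt^{-1}u_y$ lies in $\F$. Put
$v=A(t)^{-1}\At(t)u$. Then $u-v$ is annihilated by $\At(t)$ and has the boundary data $g$ and
$H(s,u)$, so it equals $R_Dg+R_NH(s,u)$. For $t>0$ the function $v$ is differentiable in $t$, because
$A(t)^{-1}$ is smooth and $\At u$ is $\opc^1$ in $t$ with values in $\BUC^\alpha(S)$. Equation
\eqref{veq} is then a restatement of $u_t-\At u=\Ab(s)u$. Lemma \ref{ell} gives $t^{-2}v\in\E_0$ and
$t^{-2}A^{-1}\Delta g\in\E_0$. The identities
\[
 R_Dg=g-A^{-1}\Delta g,\qquad
 \frac1tR_NH(s,u)=\int_0^y\frac1tu_y\,dy'+\frac1t\bigl(A^{-1}\Delta g-v\bigr)
\]
complete the proof of (iii). They also show that $R_Dg\to g$ and $t^{-1}R_NH(s,u)\to yg_1$ in $E_0$
as $t\to0$.
\end{proof}

\begin{rem}
The splitting determines $v$ and hence its equation. In \cite{G} the last term of \eqref{veq} is
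displayed in expanded form. With $\omega=R_Dg+R_NH$, differentiation of the elliptic problem gives
\[
 \omega_t=-\frac1tA(t)^{-1}\Bigl(2\Delta+\frac yt\partial_y\Bigr)\omega
 +\frac1tR_N(t)\frac d{dt}(tH).
\]
The display in the arXiv version of \cite{G} has different coefficients in the first term and omits
the second, although the second is estimated in the accompanying proof. For this reason \eqref{veq}
has been left unexpanded.
\end{rem}

\end{document}
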